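\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Four models of symmetric walks avoiding a quadrant]{An elementary
proof of the classification of four models of symmetric walks avoiding a
quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

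\begin{document}

\begin{abstract}
Dreyfus and Trotignon determined the nature of the generating series of four
diagonally symmetric models of walks in the three quarter plane: one series is
differentially algebraic and the other three are differentially
transcendental. We give a short proof of their theorem which uses only
classical facts on elliptic functions. It needs neither difference Galois
theory nor any result on walks in the quarter plane. In the differentially
algebraic case it produces a closed formula in terms of Jacobi's function
$\sn$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\mathcal C=\{(i,j)\in\Z^2: i\geq0\text{ or }j\geq0\}$ be the three
quarter plane and let $\cS\subset\{0,\pm1\}^2$ be a step set. We study the
series
\[
C(x,y;t)=\sum_{(i,j)\in\mathcal C}C_{i,j}(t)\,x^iy^j,
\]
where the coefficient of $t^n$ in $C_{i,j}(t)$ counts the walks from $(0,0)$ to
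$(i,j)$ that take $n$ steps in $\cS$ and never leave $\mathcal C$. The series
is called D-algebraic if, in each of the variables $x,y,t$, it satisfies a
nontrivial algebraic differential equation over $\Q(x,y,t)$, and
D-transcendental otherwise. The step sets of this paper are
\begin{align*}
\cS_1&=\{\uparrow,\rightarrow,\nearrow,\swarrow\},&
\cS_2&=\{\downarrow,\leftarrow,\nearrow,\swarrow\},\\
\cS_3&=\{\uparrow,\rightarrow,\downarrow,\leftarrow,\swarrow\},&
\cS_4&=\{\uparrow,\rightarrow,\downarrow,\leftarrow,\nearrow\}.
\end{align*}

\medskip
\noindent\textbf{Context.}
The enumeration of walks in $\mathcal C$ was initiated by Bousquet-M\'elou
\cite{BM16}. Raschel and Trotignon \cite{RT19} found that, for symmetric step
sets without $\nwarrow$ and $\searrow$, cutting $\mathcal C$ along the diagonal
gives an equation close to that of a quadrant model. The four sets above are
those of this family that have an infinite group. Their series are not D-finite
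by a theorem of Mustapha \cite{Mus19}, and were classified by Dreyfus and
Trotignon \cite{DT21}.

The proof in \cite{DT21} continues the series to the universal cover of the
kernel curve, following \cite{DR19}. Transcendence is then obtained from the
difference Galois theory of \cite{HS08}, through the criteria and the orbit
computations of \cite{DHRS18}. D-algebraicity in $t$ is obtained by following
the poles of the continued series, with the help of results of \cite{BBMR21} on
the Weierstrass function as a function of its periods. Two other approaches have
appeared since. Bousquet-M\'elou \cite{BM23} treats $\cS_4$ with Tutte's
invariants: she relates $C(x,y;t)$ to the series of a quadrant model, whose
D-algebraicity is a theorem of \cite{BBMR21}. Elvey Price \cite{EP22} classifies
all nonsingular small step models in $\mathcal C$ with respect to $x$ and $y$,
and relies on the Galois theory of $q$-difference equations for the
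transcendental ones.

\medskip
\noindent\textbf{Method and main result.}
We prove the main theorem of \cite{DT21}, with the admissible values of $t$ made
explicit. For $0<t<1/|\cS|$, the series $C(x,y;t)$ is a holomorphic function of
$(x,y)$ near the torus $|x|=|y|=1$.

\begin{thmintro}
\leavevmode
\begin{itemize}
\item For $\cS_4$, the series $C(x,y;t)$ is D-algebraic.
\item For $\cS_1$, $\cS_2$ and $\cS_3$, the series $C(x,y;t)$ is
D-transcendental. In fact, for every transcendental $t\in(0,1/|\cS|)$, neither
$x\mapsto C(x,y;t)$ nor $y\mapsto C(x,y;t)$ satisfies a nontrivial algebraic
differential equation over $\C(x,y)$.
\end{itemize}
\end{thmintro}

The proof rests on two observations. The first is that transcendence does not
require a global solution of a difference equation. On the kernel curve, the
unknown function has one reflection symmetry on each of two overlapping domains
of convergence. Its differential relations are the same on both domains, so the
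\emph{ideal} of relations is stable under both reflections. A minimal element of
this ideal then gives an identity between elliptic functions, which the poles
rule out. The second is that, for $\cS_4$ and small $t$, the series of walks
ending on the diagonal already converges on a whole period strip. After an
explicit correction it is antiperiodic, so it is determined by three residues,
with no unknown constant left.

Several ingredients are borrowed. The diagonal cut is from \cite{RT19}, the use
of the kernel curve and its involutions from \cite{FIM17}, and the fixed point
test for the infinite order from \cite{BMM10}. The minimal polynomial argument is
the one of H\"older and Ostrowski for the Gamma function \cite{Hol87,Ost19}; the
criterion it gives here is a variant of \cite[Prop.~3.1]{HS08}. Sums of polar
parts along an orbit are used in \cite{DHRS18,DT21}, and points fixed by an
involution in \cite{HS21}. The correction for $\cS_4$ is a decoupling identity,
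as in \cite{BBMR21,BM23}, and closure properties are used for the variable $t$ in
\cite{BBMR21,Dre21}. We prove what we need from all these works. The only results
we quote are textbook facts on elliptic functions and integrals. We do not
revisit the additional criteria of \cite{DT21} for weighted models.

\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:kernel} contains the functional equations, the parametrization
of the kernel curve and the order of the group. In Section~\ref{sec:glue} we glue
two series into one function on a part of the curve. The two halves of the
theorem are proved in Section~\ref{sec:nature}.

\section{Kernel and functional equations}\label{sec:kernel}

\subsection{The kernel}
The four step polynomials have the form
\[
S(x,y)=a\,xy+b\,(x+y)+c\Bigl(\frac1x+\frac1y\Bigr)+\frac d{xy},
\]
where one of $a,b,c,d$ is $0$ and the others are $1$. The vanishing coefficient
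is $c$ for $\cS_1$, $b$ for $\cS_2$, $a$ for $\cS_3$ and $d$ for $\cS_4$. We take
$0<t<1/|\cS|$, set $R=1/(|\cS|t)>1$, and often drop $t$ from the notation. With
$w=xy$, the kernel $K=xy(1-tS)$ can be written in two ways:
\begin{align}
K(x,y)&=w-t(aw^2+d)-t(bw+c)(x+y),\label{eq:Kw}\\
-K(x,y)/t&=y(ay+b)\,x^2+(by^2-y/t+c)\,x+(cy+d).\label{eq:Ky}
\end{align}
The corresponding discriminants are
\begin{align*}
\Delta(w)&=\bigl(w-t(aw^2+d)\bigr)^2-4t^2w(bw+c)^2,\\
\widehat\Delta(y)&=(by^2-y/t+c)^2-4y(ay+b)(cy+d).
\end{align*}

\subsection{Functional equations}
Define
\[
A(y)=t(cy+d)\sum_{j\geq1}C_{0,-j}\,y^{-j}+\frac{td}2\,C_{0,0},
\qquad D(w)=\sum_{i\geq0}C_{i,i}\,w^i .
\]
There are at most $|\cS|^n$ walks of length $n$, and they end in $[-n,n]^2$.
Hence $A$ is holomorphic for $|y|>1/R$, including at $y=\infty$, and $D$ is
holomorphic for $|w|<R$.

A walk can leave $\mathcal C$ only by a step $\leftarrow$ or $\swarrow$ from the
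negative $y$-axis, by a step $\downarrow$ or $\swarrow$ from the negative
$x$-axis, or by a step $\swarrow$ from the origin. Since $C(x,y)=C(y,x)$,
decomposing walks according to their last step gives
\begin{equation}\label{eq:full}
K(x,y)\,C(x,y)=xy-A(x)-A(y).
\end{equation}
The next lemma is the equation of \cite{RT19}, restricted to the kernel curve.

\begin{lem}\label{lem:half}
Let $x,y\in\C$ satisfy $K(x,y)=0$, $|y|\geq1$ and $|xy|<R$. Then, with $w=xy$,
\begin{equation}\label{eq:half}
2A(y)=w-t(bw+c)(y-x)\,D(w).
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the linear operator that multiplies $x^iy^j$ by $1$, $\frac12$ or
$0$ according as $i>j$, $i=j$ or $i<j$. It commutes with multiplication by $w$.
Put $C^+=\Pi C$, and let $C_m$ be the part of $C$ with $i-j=m$, so that
$C_0=D(w)$. We have
\[
\Pi(xC)=xC^++\tfrac12x(C_0+C_{-1}),\qquad
\Pi(yC)=yC^+-\tfrac12y(C_0+C_{1}),
\]
and $xC_{-1}=yC_1$ by symmetry. Applying $2\Pi$ to \eqref{eq:full} and using
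\eqref{eq:Kw}, we get
\[
2KC^++t(bw+c)(y-x)D(w)=w-2A(y).
\]
The monomials of $C^+$ are $x^iy^j=w^iy^{-(i-j)}$ with $i\geq0$ and $i\geq j$.
So $C^+$ converges absolutely for $|w|<R$ and $|y|\geq1$, and we may evaluate
at a zero of $K$.
\end{proof}

\subsection{The kernel curve}
From now on, $t$ is assumed transcendental when the model is $\cS_1$, $\cS_2$
or $\cS_3$.

\begin{lem}\label{lem:roots}
The polynomial $\Delta$ has degree $3+a$, its roots are simple, and one of them
lies in $(0,1)$. For $\cS_4$, the roots are $0<w_1<w_2<w_3$.
\end{lem}

\begin{proof}
The degree is clear. For $\cS_4$, the cubic
$\Delta(w)/w=w(1-tw)^2-4t^2(1+w)^2$ has signs $-,+,-,+$ at $0,1,1/t,+\infty$.
For the other models, $\Delta(0)\neq0$ and
\[
\Delta(s^2)=s^4\bigl(1-tS(s,s)\bigr)\bigl(1-tS(-s,-s)\bigr).
\]
If $s^2$ is a multiple root of $\Delta$, then either $\pm s$ is a critical point
of $s\mapsto S(s,s)$, or $S(s,s)-S(-s,-s)=4(bs+c/s)$ vanishes. In both cases $s$
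is algebraic, hence so is $t=1/S(\pm s,\pm s)$, which we excluded. Finally
$S(s,s)=1/t$ has a solution in $(0,1)$, because $S(1,1)<1/t$ and
$S(s,s)\to+\infty$ as $s\to0^+$.
\end{proof}

We use the following classical fact \cite[Ch.~XX]{WW}. As $\Delta$ is a cubic or
quartic with simple roots, the equation $w'^2=\Delta(w)$ has a solution $w(z)$
that is a M\"obius transform of the Weierstrass function of some lattice
$\Lambda$. This solution is an even elliptic function of order two. The
functions $w$ and $w'$ generate the field $\cE$ of meromorphic functions on
$\Eb=\C/\Lambda$, and they separate the points of $\Eb$ at which $w$ is finite.
Fix such a solution and put
\begin{equation}\label{eq:xy}
y(z)=\frac{w-t(aw^2+d)+w'}{2t(bw+c)},\qquad x(z)=y(-z).
\end{equation}
It follows at once that
\begin{equation}\label{eq:rel}
xy=w,\qquad t(bw+c)(y-x)=w',\qquad K(x,y)=0 .
\end{equation}

\begin{lem}\label{lem:gamma}
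The function $y$ has order two. There is $\gamma\in\C$ such that
$y(2\gamma-z)=y(z)$, and $x(z)$, $x(2\gamma-z)$ are the two roots of the
quadratic \eqref{eq:Ky} at $y=y(z)$.
\end{lem}

\begin{proof}
By \eqref{eq:rel} we have $\cE=\C(x,y)$, and by \eqref{eq:Ky} this field has
degree at most two over $\C(y)$. So $y$ has order two, and it is invariant under
$z\mapsto2\gamma-z$, where $2\gamma$ is the sum of its poles. This reflection
acts nontrivially on $\cE$, so it sends $x$ to the other root.
\end{proof}

\subsection{The group of the walk}
The reflections $z\mapsto-z$ and $z\mapsto2\gamma-z$ generate a dihedral group
acting on $\Eb$. Their product is the translation by $\pm2\gamma$.

\begin{lem}\label{lem:order}
For $\cS_1$, $\cS_2$ and $\cS_3$, the point $2\gamma$ has infinite order in
$\Eb$.
\end{lem}

\begin{proof}
Consider the birational map of the plane
\[
\sigma(x,y)=\Bigl(y,\ \frac{cy+d}{xy(ay+b)}\Bigr).
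\]
By \eqref{eq:xy} and Lemma~\ref{lem:gamma}, it sends $(x(z),y(z))$ to
$(x(z-2\gamma),y(z-2\gamma))$. Suppose that $2n\gamma\in\Lambda$ with $n\geq1$,
and choose $z$ with $y(z)$ transcendental over $\Q(t)$. Since
$t=1/S(x(z),y(z))$ is transcendental, $x(z)$ and $y(z)$ are algebraically
independent over $\Q$. The map $\sigma^n$ is defined over $\Q$ and fixes this
point, so it is the identity.

If $s^3(as+b)=cs+d$, then $(s,s)$ is a fixed point of $\sigma$, with Jacobian
matrix
\[
\begin{pmatrix}0&1\\-1&m\end{pmatrix},\qquad m=-\frac d{cs+d}-\frac{as}{as+b}.
\]
This matrix has determinant $1$ and finite order, so $m\in[-2,2]$. However:
\begin{itemize}
\item for $\cS_1$, the equation $s^4+s^3=1$ has a root $s<-1$, and
$m=-1-\frac s{s+1}<-2$;
\item for $\cS_2$, the equation $s^4=s+1$ has a root in $(-1,0)$, and
$m=-1-\frac1{s+1}<-2$;
\item for $\cS_3$, the equation $s^3=s+1$ has a nonreal root, and
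$m=-\frac1{s+1}\notin\R$.\qedhere
\end{itemize}
\end{proof}

\section{Gluing on the kernel curve}\label{sec:glue}

This section is needed only for $\cS_1$, $\cS_2$ and $\cS_3$. Consider the open
sets
\[
\Omega_1=\{z\in\Eb:1<|y(z)|\leq\infty\},\qquad
\Omega_2=\{z\in\Eb:|w(z)|<1\}.
\]
The first is stable under $z\mapsto2\gamma-z$ and the second under $z\mapsto-z$.

\begin{lem}\label{lem:conn}
The sets $\Omega_1$ and $\Omega_2$ are connected and they intersect.
\end{lem}

\begin{proof}
At $y=1$, the quadratic \eqref{eq:Ky} is positive at $x=0$, negative at $x=1$
and positive for large $x$. So $\widehat\Delta(1)>0$, and $\Eb$ has a point with
$y=1$ and $w=x\in(0,1)$. As $y$ is an open map, there are points of
$\Omega_1\cap\Omega_2$ nearby.

Next, $\widehat\Delta$ takes a negative value on $(1,\infty)$. If $b=1$, this
happens at the root $y>1$ of $y^2-y/t+c$, and if $b=0$ it happens for large $y$.
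So $\widehat\Delta$ has a zero of odd order in the disc $\{|y|>1\}$ of the
Riemann sphere. By Lemma~\ref{lem:roots}, $\Delta$ has one in $\{|w|<1\}$.

Each $\Omega_i$ is the preimage of a disc under a map of degree two. If it were
disconnected, one of its components would be mapped biholomorphically onto the
disc. Now $\widehat\Delta(y)$ and $\Delta(w)$ are squares in $\cE$, by
\eqref{eq:Ky} and by $w'^2=\Delta(w)$. The discriminant would therefore be the
square of a meromorphic function on the disc, which contradicts the zero of odd
order.
\end{proof}

\begin{prop}\label{prop:r}
There is a holomorphic function $r$ on the connected open set
$\Omega_1\cup\Omega_2$ which equals $A(y)$ on $\Omega_1$ and satisfies
\begin{equation}\label{eq:sym}
r(2\gamma-z)=r(z)\quad\text{on }\Omega_1,\qquad
r(-z)=w(z)-r(z)\quad\text{on }\Omega_2 .
\end{equation}
\end{prop}

\begin{proof}
Put $r=A(y)$ on $\Omega_1$ and $r=\frac12(w-w'D(w))$ on $\Omega_2$. The two
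definitions agree on $\Omega_1\cap\Omega_2$ by \eqref{eq:half} and
\eqref{eq:rel}. The symmetries hold because $y(2\gamma-z)=y(z)$ and $w$ is even.
\end{proof}

\section{Nature of the generating series}\label{sec:nature}

\subsection{Definition and closure properties}
Let $f$ be an analytic function on a connected open subset of $\R^n$ or $\C^n$.
We say that $f$ has \emph{finite type} if $f$ and all its partial derivatives
generate a field of finite transcendence degree over $\C$. By the identity
theorem, this can be tested on any nonempty open subset, real or complex. A
function of finite type satisfies an algebraic differential equation over $\C$
in each variable.

For $\phi\in\R$ and $0<k<1$, we use Legendre's integrals
\[
F(\phi,k)=\int_0^\phi\frac{d\theta}{\sqrt{1-k^2\sin^2\theta}},\qquad
E(\phi,k)=\int_0^\phi\sqrt{1-k^2\sin^2\theta}\,d\theta .
\]
We set $\bK(k)=F(\pi/2,k)$ and $\bK'(k)=\bK(\sqrt{1-k^2})$. Jacobi's function is
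defined by $\sn(F(\phi,k),k)=\sin\phi$, and we recall its properties from
\cite[Ch.~XXII]{WW}. It extends to an odd meromorphic function of $u\in\C$, with
\[
\sn'^2=(1-\sn^2)(1-k^2\sn^2),\qquad \sn(u+2\bK)=-\sn u,\qquad
\sn(u+2i\bK')=\sn u .
\]
Its zeros are simple and form the lattice $2\bK\Z+2i\bK'\Z$, and $\sn'(0)=1$.
The function $1/\sn^2$ differs by a constant from the Weierstrass function of
this lattice.

\begin{lem}\label{lem:closure}
Functions of finite type are closed under field operations, composition, and
solving an equation $f(u,h(u))=0$ for $h$ at a point where $\partial_hf\neq0$.
They include the algebraic functions, $\sin$, $\arcsin$, $F(\phi,k)$, $\bK(k)$,
$\bK'(k)$ and $\sn(u,k)$.
\end{lem}

\begin{proof}
Substituting analytic functions into $f$ and its derivatives is a ring
homomorphism, so it does not increase the transcendence degree. The derivatives
of $f\circ g$ are polynomials in the $(\partial^\alpha f)\circ g$ and the
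derivatives of $g$. Those of an implicit function $h$ are rational in the
$(\partial^\alpha f)(u,h(u))$. This proves the closure properties.

In the list, only $F$ needs an argument, since $\bK$, $\bK'$ and $\sn$ are
obtained from it by these operations. By the classical formulas
\cite[\S19.4]{DLMF}
\[
\partial_kE=\frac{E-F}k,\qquad
\partial_kF=\frac{E}{k(1-k^2)}-\frac Fk
-\frac{k\sin\phi\cos\phi}{(1-k^2)\sqrt{1-k^2\sin^2\phi}},
\]
the field $\C(k,\sin\phi,\cos\phi,\sqrt{1-k^2\sin^2\phi},E,F)$ is stable under
$\partial_k$. It is clearly stable under $\partial_\phi$.
\end{proof}

\subsection{Differential algebraicity}\label{sec:alg}
In this subsection the model is $\cS_4$ and $0<t<1/50$. With the roots $w_i$ of
Lemma~\ref{lem:roots}, put
\[
\rho=1-\frac{w_1}{w_3},\qquad k^2=\frac1\rho\Bigl(1-\frac{w_1}{w_2}\Bigr),
\qquad \mu=t\sqrt{\frac\rho{w_1}},\qquad
w(z)=\frac{w_1\sn^2(\mu z,k)}{\sn^2(\mu z,k)-\rho}.
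\]
Both $\rho$ and $k$ lie in $(0,1)$. The map $v\mapsto w_1v/(v-\rho)$ sends the
branch values $0,1,k^{-2},\infty$ of $\sn^2$ to $0,w_3,w_2,w_1$. So $w'^2$ is a
constant multiple of $\Delta(w)$, and the constant is $1$ because
$w\sim-t^2z^2$ and $\Delta(w)\sim-4t^2w$ at $z=0$. We use this solution in
\eqref{eq:xy}. Its lattice is
\[
\Lambda=\frac{2\bK(k)}\mu\,\Z+iT\,\Z,\qquad T=\frac{2\bK'(k)}\mu .
\]
The poles of $w$ are $\pm q+\Lambda$, where $0<q<\bK(k)/\mu$ and
$\sn^2(\mu q,k)=\rho$. On $(0,q)$, the function $w$ decreases from $0$ to
$-\infty$, and its inverse is
\begin{equation}\label{eq:z}
z(w)=\frac1\mu\,F\Bigl(\arcsin\sqrt{\frac{\rho w}{w-w_1}},\,k\Bigr),\qquad w<0 .
\end{equation}

After division by $y$, the quadratic \eqref{eq:Ky} becomes
\begin{equation}\label{eq:quad}
(1+y)\,x^2+(y+1/y-1/t)\,x+1 .
\end{equation}
Since $t<1/50$, we have
\begin{equation}\label{eq:barrier}
|y+1/y-1/t|>2\sqrt{1+y}\qquad\text{at }y=\frac1{2t}\text{ and at }y=\frac2t .
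\end{equation}
Indeed, the left side is $y-1/y$ with $y>25$ in the first case, and $y/2+1/y$
with $y>100$ in the second. Between these two points, the function
$y+1/y-2\sqrt{1+y}$ has a positive derivative and takes the value $1/t$ at
exactly one point $y_*$. There \eqref{eq:quad} has the double root
$x_*=-1/\sqrt{1+y_*}$, and $w_*=x_*y_*<-1$. Define
\[
p=z(-1),\qquad\gamma=z(w_*),\qquad\text{so that}\quad 0<p<\gamma<q .
\]

This $\gamma$ is a valid choice in Lemma~\ref{lem:gamma}. The numbers
$w'(\gamma)$ and $t(1+w_*)(y_*-x_*)$ are both negative, and both have square
$\Delta(w_*)$. So they are equal, and \eqref{eq:xy} gives
$(x(\gamma),y(\gamma))=(x_*,y_*)$. As $x_*$ is a double root, the reflection of
Lemma~\ref{lem:gamma} sends $\gamma$ to a point with the same $x$ and $y$, hence
with the same $w$ and $w'$. It therefore fixes $\gamma$ modulo $\Lambda$.

\begin{lem}\label{lem:strip}
We have $|w|<R$ on the strip $B=\{|\Re z|\leq\gamma\}$, and $|y|>1$ on the line
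$\Re z=\gamma$.
\end{lem}

\begin{proof}
On this line $w\notin\{0,-1,\infty\}$, so $x$ and $y$ are finite and nonzero.
Moreover $2\gamma-z=\bar z$ there, and $x$, $y$ are real on the real axis. By
Lemma~\ref{lem:gamma}, $y(z)$ is real and the two roots of \eqref{eq:quad} are
complex conjugate. Thus $(y+1/y-1/t)^2\leq4(1+y)$ along the line. As
$y(\gamma)=y_*$, continuity and \eqref{eq:barrier} force $1/(2t)<y<2/t$. The
product of the roots is $|x|^2=1/(1+y)$, whence
\[
|w|^2=\frac{y^2}{1+y}<\frac2t<\frac1{25t^2}=R^2 .
\]
Finally, $w$ is even, $iT$-periodic and without poles in $B$, so the maximum
principle extends this bound to $B$.
\end{proof}

The ratio $\bK'/\bK$ maps $(0,1)$ onto $(0,\infty)$ with negative derivative.
We may thus define $\kappa\in(0,1)$, $\lambda$ and $\psi$ by
\[
\frac{\bK'(\kappa)}{\bK(\kappa)}=\frac T{2\gamma},\qquad
\lambda=\frac{\bK(\kappa)}\gamma,\qquad
\psi(z)=\frac\lambda{\sn(\lambda z,\kappa)} .
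\]
Then $\psi(z+2\gamma)=-\psi(z)$ and $\psi(z+iT)=\psi(z)$. The poles of $\psi$
are simple and form the lattice $2\gamma\Z+iT\Z$, and the residue at $0$ is $1$.

\begin{prop}\label{prop:formula}
For $z\in B$ and $w=w(z)$, we have
\begin{equation}\label{eq:formula}
t\,w'D(w)+\frac{w'}w-\frac{2w'}{1+w}=2\psi(z)-2\psi(z-p)-2\psi(z+p).
\end{equation}
\end{prop}

\begin{proof}
Call $H$ the left side. By Lemma~\ref{lem:strip}, it is meromorphic near $B$. It
is odd and $iT$-periodic. Modulo $iT$, its poles in $B$ are the double zero $0$
of $w$ and the simple zeros $\pm p$ of $1+w$. They are simple poles, with
residues $2$ at $0$ and $-2$ at $\pm p$.

By \eqref{eq:rel} and $S(x,y)=1/t$, we have
\[
\frac{w'}w-\frac{2w'}{1+w}=t(y-x)\Bigl(\frac1{xy}-1\Bigr)
=t\Bigl(x+\frac1x-y-\frac1y\Bigr)=1-tw-2t\Bigl(y+\frac1y\Bigr).
\]
Near the line $\Re z=\gamma$, Lemma~\ref{lem:strip} allows us to use
\eqref{eq:half}, which reads $w'D(w)=w-2A(y)$. Hence
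\[
H=1-2t\bigl(A(y)+y+1/y\bigr)
\]
there. This is a function of $y$, so $H(z)=H(2\gamma-z)=-H(z-2\gamma)$ near the
line.

The difference $G$ of the two sides of \eqref{eq:formula} is therefore
holomorphic near $B$ and $iT$-periodic, and it satisfies $G(z)=-G(z-2\gamma)$
near the line $\Re z=\gamma$. This relation extends $G$ to a bounded entire
function. So $G$ is a constant equal to its opposite, that is, $G=0$.
\end{proof}

\begin{thm}\label{thm:alg}
For $\cS_4$, the series $C(x,y;t)$ is D-algebraic.
\end{thm}

\begin{proof}
We apply Lemma~\ref{lem:closure} repeatedly. The quantities $w_i$, $\rho$, $k$,
$\mu$ and $w_*$ are analytic algebraic functions of $t\in(0,1/50)$. So the
function $z(w;t)$ of \eqref{eq:z} has finite type. Then so have, in turn, $p$,
$\gamma$, $T$, $\kappa$, $\lambda$, and $\psi(z;t)$ for $0<|z|<2\gamma$ real of
either sign. For $-1<w<0$, take $z=z(w;t)$ and $w'=-\sqrt{\Delta(w)}$ in
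\eqref{eq:formula}. This shows that $D(w;t)$ has finite type.

For $y$ near $2$ and $t$ near $0$, the kernel has an analytic algebraic root
$x(y;t)$ with $x(y;0)=0$. Substituting it in \eqref{eq:half} shows that $A(y;t)$
has finite type. By \eqref{eq:full}, so has $C(x,y;t)$ near $(1,1,0)$.

Thus $C$ satisfies a nontrivial algebraic differential equation over $\C$ in each
variable. Since $C\in\Q[x^{\pm1},y^{\pm1}][[t]]$, applying a suitable
$\Q$-linear form $\C\to\Q$ to the coefficients of such an equation gives a
nontrivial one over $\Q$.
\end{proof}

\subsection{Differential transcendence}\label{sec:trans}
In this subsection the model is $\cS_1$, $\cS_2$ or $\cS_3$, and
$t\in(0,1/|\cS|)$ is transcendental. We first turn a differential equation for
$A$ into an identity in $\cE$.

\begin{prop}\label{prop:tele}
Suppose that $A(y)$ satisfies a nontrivial algebraic differential equation over
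$\C(y)$. Then there are $h\in\cE$ and constants $\ell_0,\dots,\ell_m$, not all
zero, such that
\begin{equation}\label{eq:tele}
\sum_{j=0}^m\ell_j\,w^{(j)}(z)=h(z)+h(z+2\gamma).
\end{equation}
\end{prop}

\begin{proof}
Let $r$ be as in Proposition~\ref{prop:r}, and let
$I\subset\cE[Z_0,\dots,Z_m]$ be the ideal of polynomials $P$ such that
$P[r]:=P(r,r',\dots,r^{(m)})$ vanishes identically on $\Omega_1\cup\Omega_2$. As
this set is connected, $P\in I$ as soon as $P[r]$ vanishes on $\Omega_1$ or on
$\Omega_2$. On $\Omega_1$ we have $r=A(y)$ and $d/dy=(1/y')\,d/dz$. So the
hypothesis gives $I\neq0$ for some $m$.

Define two automorphisms of $\cE[Z_0,\dots,Z_m]$ by
\begin{align*}
\iota_1&:\ f(z)\mapsto f(2\gamma-z),& Z_j&\mapsto(-1)^jZ_j,\\
\iota_2&:\ f(z)\mapsto f(-z),& Z_j&\mapsto(-1)^j\bigl(w^{(j)}-Z_j\bigr).
\end{align*}
Differentiating \eqref{eq:sym}, we see that $(\iota_1P)[r](z)=P[r](2\gamma-z)$ on
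$\Omega_1$ and $(\iota_2P)[r](z)=P[r](-z)$ on $\Omega_2$. So $I$ is stable under
both, and hence under
\[
\tau=\iota_2\iota_1:\quad f(z)\mapsto f(z+2\gamma),\qquad
Z_j\mapsto w^{(j)}-Z_j .
\]

Order the monomials by total degree, then lexicographically. Take a nonzero
$P\in I$ with the smallest possible leading monomial and with leading
coefficient $1$. Let $n\geq1$ be its degree. The part of degree $n$ of $\tau P$
is obtained from that of $P$ by translating the coefficients and multiplying by
$(-1)^n$. The leading terms cancel in $\tau P-(-1)^nP\in I$, so
$\tau P=(-1)^nP$ by minimality. In particular, the coefficients of degree $n$ of
$P$ are $2\gamma$-periodic elliptic functions. By Lemma~\ref{lem:order}, they are
constants.

Now apply to $P$ a product of $n-1$ operators $\partial/\partial Z_j$ that does
not kill its leading monomial. The result is $Q=\sum_j\ell_jZ_j-h$, where
$h\in\cE$ and the $\ell_j$ are constants, not all zero. Each
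$\partial/\partial Z_j$ anticommutes with $\tau$, so $\tau Q=-Q$. This is
\eqref{eq:tele}.
\end{proof}

It remains to see that the poles of $w$ forbid such an identity.

\begin{lem}\label{lem:poles}
For $\cS_3$, the function $w$ has a single pole in $\Eb$. For $\cS_1$ and
$\cS_2$, it has two simple poles, which differ by an odd multiple of $2\gamma$.
\end{lem}

\begin{proof}
For $\cS_3$, the polynomial $\Delta$ has degree three. So $w'^2=\Delta(w)$ forces
every pole of $w$ to be double, and there is only one.

For $\cS_1$, the equation $K=0$ reads $y(y+1)x^2+y(y-1/t)x+1=0$. At a zero $z_0$
of $y$, the function $x$ must have a pole, and then $x^2y\to-1$. Since $y$ has
order two, $z_0$ is a double zero of $y$ and a simple pole of $x$. In particular
$2z_0=2\gamma$ in $\Eb$. Thus $y(z)=x(-z)$ has a simple pole at $-z_0$, and its
other pole is $2\gamma+z_0=3z_0$. Therefore
\[
\Div y=2[z_0]-[-z_0]-[3z_0],\qquad
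\Div w=[z_0]+[-z_0]-[3z_0]-[-3z_0],
\]
because $w(z)=y(z)y(-z)$. These four points are distinct by
Lemma~\ref{lem:order}, and the two poles differ by $6z_0=3\cdot2\gamma$.

For $\cS_2$, the pair $(1/x,1/y)$ satisfies the equation of $\cS_1$. The same
computation gives the divisor of $1/w$. The poles of $w$ are now $\pm z_0$, and
they differ by $2\gamma$.
\end{proof}

\begin{lem}\label{lem:notele}
No identity \eqref{eq:tele} holds with $h\in\cE$ and constants $\ell_j$ not all
zero.
\end{lem}

\begin{proof}
Let $q$ be a pole of $w$. For $f\in\cE$, put
\[
\Theta f=\sum_{n\in\Z}(-1)^n\,
\bigl(\text{polar part at $u=0$ of }f(q+2n\gamma+u)\bigr)\ \in\ u^{-1}\C[u^{-1}].
\]
The sum is finite, since the points $q+2n\gamma$ are distinct in $\Eb$. The map
$\Theta$ is $\C$-linear, commutes with differentiation, and vanishes on
$h(z)+h(z+2\gamma)$. So \eqref{eq:tele} implies
$\sum_j\ell_j(d/du)^j\,\Theta w=0$. Looking at the pole of highest order, we get
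$\Theta w=0$.

For $\cS_3$, however, $\Theta w$ is the polar part of $w$ at its only pole. For
$\cS_1$ and $\cS_2$, the two simple poles of the elliptic function $w$ have
opposite residues $\pm\alpha\neq0$. By Lemma~\ref{lem:poles} they enter the sum
with opposite signs, so $\Theta w=\pm2\alpha/u$. In all cases $\Theta w\neq0$.
\end{proof}

\begin{thm}\label{thm:trans}
For $\cS_1$, $\cS_2$, $\cS_3$ and every transcendental $t\in(0,1/|\cS|)$, neither
$x\mapsto C(x,y;t)$ nor $y\mapsto C(x,y;t)$ satisfies a nontrivial algebraic
differential equation over $\C(x,y)$. The series $C(x,y;t)$ is D-transcendental.
\end{thm}

\begin{proof}
By symmetry it is enough to treat $y$. A nontrivial equation over $\C(x,y)$
remains nontrivial when $x$ is set to a suitable $x_0$ on the unit circle. By
\eqref{eq:full},
\[
A(y)=x_0y-A(x_0)-K(x_0,y)\,C(x_0,y).
\]
So $A$ satisfies a nontrivial algebraic differential equation over $\C(y)$ near
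$|y|=1$, and then on all of $|y|>1/R$. This contradicts
Proposition~\ref{prop:tele} and Lemma~\ref{lem:notele}.

Finally, a nontrivial equation in $x$ or $y$ over $\Q(x,y,t)$ for the formal
series would remain nontrivial at a transcendental value of $t$. So there is
none.
\end{proof}

Theorems~\ref{thm:alg} and~\ref{thm:trans} together prove the theorem of the
introduction.

\end{document}
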